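# Low-rank contextual bandits with adversarial context sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study contextual bandits with $S$ contexts and $K$ arms whose mean rewards form an unknown matrix of rank $r$. Lee et al. asked whether the gain from this structure survives when the contexts are chosen by an adversary. For every fixed rank and every context sequence chosen in advance, we obtain regret $\sqrt{(S+K)T}$ up to a polylogarithmic factor. Apart from the rank, only a bound on the entries is assumed. For lumpable matrices, we give an efficient algorithm with regret $O(\sqrt{r(S+K)T}\log^2T)$ against an adversary who sees the whole past. Both rates are minimax optimal up to logarithms.

**Keywords:** adversarial contexts; contextual bandit; low rank matrix; matrix completion

## 1. Introduction

We are concerned with decisions based on noisy entries of a matrix. At each of $T$ rounds, a learner sees a row index, the *context*. It picks a column index, the *arm*, and receives the corresponding entry plus noise. Its regret is the reward lost by not always picking the best arm of the row. In a recommendation system, the rows are users and the columns are items.

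With $S$ rows and $K$ columns, treating the rows separately gives regret of order $\sqrt{SKT}$. One hopes to replace $SK$ by $S+K$ when the matrix has low rank. A special case is the *lumpable* model, in which there are only $r$ distinct rows.

For i.i.d. contexts, Lee et al. [12] obtained regret $\tilde O(\sqrt{r^3(S+K)T})$ in the lumpable model. Lu and Zhang [13] study the optimal dependence on $r$ in that setting. For low-rank matrices, the bound of [12] grows as $T^{(3r+1)/(3r+2)}$. Jedra et al. [9] obtained $(S+K)^{3/4}\sqrt T$ for incoherent, well-conditioned matrices. Jain and Pal [8] and Baby and Pal [6] assume that all users are served in parallel.

These methods collect data across the population and then return to it. In practice, a user may come in one burst and never return, or may leave in reaction to the recommendations. The extension to adversarial contexts is posed as an open problem in [12, Section 6].

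Our main results, Theorems 4 and 5, address this problem. For any matrix of rank $r$ with entries in $[0,1]$ and any context sequence fixed in advance,
$$
\mathrm{Reg}_T\le (C\log T)^{C r}\sqrt{(S+K)T}.
$$
For growing rank, the first factor can be replaced by $(SK)^{o(1)}(\log T)^C$ whenever $r=(SK)^{o(1)}$. In the lumpable model, even against an adaptive adversary,
$$
\mathrm{Reg}_T\le C\sqrt{r(S+K)T}\,\log^2T .
$$
The second bound settles the problem for the lumpable model. The first settles it for fixed rank and oblivious adversaries. General low-rank matrices with an adaptive adversary remain open.

Our prediction step (Section 5.1) parallels an idea of Klopp [11]: a bound on the entries can replace incoherence, and allows estimation under general sampling distributions. This suits bandits, where the learner samples only the irregular set of entries that may still be optimal. The resulting guarantee controls an average error. The restricted isometry in [11, Lemma 12] is proved by peeling, and it leaves out error matrices whose mean square is tiny compared with their largest entry. Such errors are harmless for estimation. Here they are decisive, since one wrong entry can hide the best arm of a row. We peel these errors by magnitude and show that a small set containing most of them can be learned. We then move the sampling distribution onto that set and estimate again.

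Section 2 gives the model and notation. Section 3 treats low-rank matrices with oblivious contexts, and Section 4 treats lumpable matrices with adaptive contexts. Section 5 develops the tool for locating errors. The longer proofs are in the Appendices.

## 2. Preliminaries

### 2.1. Model and arrival scheme

Let $A\in[0,1]^{S\times K}$ be unknown. At round $t$, the learner sees $i_t\in[S]$ and chooses $j_t\in[K]$. It receives an independent draw from a law that depends only on $(i_t,j_t)$, has mean $A_{i_tj_t}$ and is $1$-sub-Gaussian. We set
$$
\mathrm{Reg}_T=\mathbb E\sum_{t=1}^T\big(A^*_{i_t}-A_{i_tj_t}\big),\qquad A_i^*=\max_jA_{ij}.
$$

The contexts are *oblivious* if $i_1,\dots,i_T$ is a fixed sequence, unknown to the learner. By conditioning, this covers every exogenous random sequence. They are *adaptive* if $i_t$ may depend on $A$ and on everything that happened before round $t$.

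The learner knows $S,K,T$ and the integer $r\le\min(S,K)$ in one of the following conditions.

**Assumption 1.** $\operatorname{rank}(A)\le r$.

**Assumption 2.** One can choose an optimal arm $j^*(i)$ for each context $i$ so that $j^*$ takes at most $r$ values.

Lumpable matrices satisfy both. We suppose throughout that $T\ge S+K$, since our regret bounds are otherwise trivial.

### 2.2. Notation

- $C$ denotes a numerical constant, and $\tilde O$ hides logarithmic factors.
- $\|F\|_\infty=\max_{i,j}|F_{ij}|$, and $\preceq$ is the semidefinite order.
- For an integer $k\ge1$, to be chosen,
$$
d=\binom{r+k+1}{k},\qquad \Lambda=\big\lceil10^3(2SK)^{1/k}\,dk\log_2T\big\rceil,\qquad M=\Lambda(S+K).
$$
Thus $\Lambda\ge10^3(r+2)k\log_2T$ and $\Lambda^k\ge2SK$.
- $\mathcal G=T^{-6}\mathbb Z\cap[-1,1]$.
- $\mathcal F$ is the set of $2S\times K$ matrices $F_{sj}=\langle u_s,v_j\rangle$ with $u_s,v_j\in\mathcal G^r$ and $\|F\|_\infty\le2$.
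- $\psi:\mathbb R^{r+1}\to\mathbb R^d$ lists all monomials of degree at most $k$.

We use the following form of Chernoff's bound [14, Theorem 4.4]: a binomial variable $X$ satisfies $\mathbb P(X\ge x)\le2^{-x}$ for $x\ge6\,\mathbb EX$.

## 3. Low-rank bandits with oblivious contexts

We first solve a completion problem in which no row can wait for the others.

There are $2S$ rows, each holding a state. A *multi-pass procedure* consists of a fixed number of passes. In a pass, each row queries at most a prescribed number of its own entries of a matrix $Y$. It chooses them using its state and fresh coins, private or common to all rows. The rows then report one at a time to a *server*, which returns a new state to each row before hearing from the next.

Each pass has its own server, with initially empty memory. The order of the reports is unknown and may differ between passes, but it is fixed in advance.

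**Theorem 3.** *Let $\Lambda\le T$ and $\delta\in[T^{-4},1]$, and let $Q\ge\Lambda^{16}$ be an integer. There is a multi-pass procedure, with at most $\Lambda^7Q$ prescribed queries per row in total, that has the following property.*

*Suppose that $\|Y-F\|_\infty\le\delta$ for some $F\in\mathcal F$, and that each row $s$ starts with an arbitrary nonempty set $N_s\subset[K]$. The procedure queries only entries $(s,j)$ with $j\in N_s$. With probability at least $1-T^{-2}$, its output $\hat Y$ satisfies*
$$
\max_{j\in N_s}|\hat Y_{sj}-Y_{sj}|\le\Lambda^2\delta
$$
*for all but at most $\Lambda^{28}(S+K)/Q$ rows.*

The proof is in Appendix A. The number of exceptional rows is proportional to $1/Q$, and this is what produces regret of order $\sqrt T$.

We combine this procedure with successive elimination. Put $\tau=\lceil T/S\rceil$. Divide the arrivals of each context into consecutive *sessions* of $\tau$ arrivals, the last possibly shorter. There are at most $2S$ sessions, and they play the role of rows.

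Each session starts with $N_s=[K]$ and goes through phases $\ell=0,\dots,\lfloor\frac12\log_2\tau\rfloor$. In phase $\ell$ it runs the procedure of Theorem 3 with
$$
\Delta_\ell=2^{-\ell},\qquad \delta_\ell=\Delta_\ell/\Lambda^3,\qquad Q_\ell=\Big\lceil\Lambda^{16}\Delta_\ell\sqrt{(S+K)\tau/S}\Big\rceil .
$$

A query of $(s,j)$ pulls arm $j$ on $\Lambda/\delta_\ell^2$ arrivals of the session and returns the average reward. A repeated query within a phase returns the stored value. Unused query time is filled by pulling any arm of $N_s$, so each pass lasts a fixed number of the session's own arrivals. The session reports as soon as it finishes a pass.

At the end of the phase, $N_s$ is replaced by
$$
\Big\{j\in N_s:\ \hat Y_{sj}\ge\max_{j'\in N_s}\hat Y_{sj'}-2\Delta_\ell\Big\}.
$$
After the last phase, the session plays any arm of $N_s$. If $\Lambda>T$, the learner plays arbitrarily.

**Theorem 4.** *Let Assumption 1 hold and let the contexts be oblivious. For every $k\ge1$, this algorithm satisfies*
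$$
\mathrm{Reg}_T\le\Lambda^{31}\sqrt{(S+K)T}.
$$
*In particular, $k$ can be chosen so that*
$$
\Lambda\le\min\Big\{(C\log T)^{r+3},\ \exp\Big(C\sqrt{\log(2SK)\log(r+2)}\Big)\log T\Big\}.
$$

The proof is in Appendix B.

**Remarks.** *Comparison to other works.* For fixed rank and $S=K$, we know of no earlier bound better than $S\sqrt T$ for arbitrary sequences. Theorem 4 gives $\tilde O(\sqrt{ST})$. Unlike [8, 9], it involves no incoherence parameter or condition number. On the other hand, those algorithms are efficient, whereas ours maintains weights on exponentially large sets. We have not optimized the exponent $31$.

*Minimax optimality.* Consider a $K'$-armed problem in which one uniformly chosen arm has a slightly larger Bernoulli mean. Over $T'\ge K'$ rounds, any learner suffers regret of order $\sqrt{K'T'}$ [2, Theorem 5.1].

Let $r\ge2$ and $T\ge r(S+K)$. Presenting $r$ independent $K$-armed problems in turn gives the lower bound $\sqrt{rKT}$. Presenting $S$ independent problems whose best arm is among the first $r$ gives $\sqrt{rST}$. Both constructions are lumpable and oblivious. Hence no algorithm beats the order $\sqrt{r(S+K)T}$, and Theorem 4 is optimal up to logarithms for fixed rank.

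*Possible extensions.* We do not know whether $\Lambda$ can be replaced by a polynomial in $r\log T$. Our proof also needs obliviousness. An adaptive adversary could withdraw a context whenever the query in progress is about to expose an error.

## 4. Lumpable bandits with adaptive contexts

Under Assumption 2, such withdrawals can be handled directly. Contexts copy arms from one another, as in the collaborative search of Awerbuch et al. [4]. Our addition is to let an arm be copied as soon as its trial begins, so that interrupting the trial cannot hide it.

Let $\beta=\lceil80\ln T\rceil$. For each pair $(i,j)$, keep bounds $\underline A_{ij}$ and $\overline A_{ij}$, initially $0$ and $1$. After the $N$th pull of the pair, with empirical mean $\hat A_{ij}$, set
$$
\underline A_{ij}\leftarrow\max\Big\{\underline A_{ij},\,\hat A_{ij}-\tfrac12\sqrt{\tfrac{\beta}{N+1}}\Big\},\qquad
\overline A_{ij}\leftarrow\min\Big\{\overline A_{ij},\,\hat A_{ij}+\tfrac12\sqrt{\tfrac{\beta}{N+1}}\Big\}.
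$$
Write $m_i=\max_j\underline A_{ij}$, and call a maximizing arm the *leader* of $i$.

Put $X=\sqrt{T/(r(S+K))}/\ln T$ and $h=\max\{1,\lceil\log_2X\rceil\}$. For each scale $\ell\in[h]$, context $i$ has two registers, a *challenger* $\mathsf c_{i\ell}$ and a *winner* $\mathsf w_{i\ell}$. Both initially hold arm $1$.

The *pool* of scale $\ell$ is a list of length $K+2S$. It contains every arm once, together with the current contents of the $2S$ registers of that scale. The arrivals of each context are divided into consecutive periods of length $P_\ell=2^{\ell+h+1}\beta$, called *trials* of scale $\ell$. The algorithm has three rules.

1. At the first arrival of a trial, draw $\mathsf c_{i\ell}$ uniformly from the pool of scale $\ell$.
2. Call the current trial *open* if $\overline A_{i,\mathsf c_{i\ell}}\ge m_i+2^{-\ell}$. Play the challenger of the open trial with smallest $\ell$. If no trial is open, play the leader.
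3. At the end of a trial, set $\mathsf w_{i\ell}\leftarrow\mathsf c_{i\ell}$ if $m_i$ increased by at least $2^{-\ell}$ during that trial.

**Theorem 5.** *Let Assumption 2 hold and let the contexts be adaptive. This algorithm satisfies*
$$
\mathrm{Reg}_T\le C\sqrt{r(S+K)T}\,\log^2T .
$$

The proof is in Appendix E. By the lower bound in Section 3, the dependence on all four parameters is optimal up to $\log^2T$. For contexts that arrive one after another, Azizi et al. [5] obtain this rate when the optimal arms satisfy an identifiability condition. No such condition is needed here.

## 5. Locating the large errors

In this section we work under the hypotheses of Theorem 3 and write $F_{sj}=\langle u_s,v_j\rangle$. We construct one *round* of the procedure. Its input is a set $E$ of entries lying in at most $n$ rows, with at most $D$ entries per row, where
$$
n\le2S,\qquad Q<D\le2K,\qquad nD\ge\Lambda^{11}M. \tag{1}
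$$
The round predicts every entry of $E$. It also *flags* some entries for further work and *abandons* some rows.

**Proposition 6.** *A round uses $1+2\Lambda^5$ passes and flags at most $nD/4$ entries. With probability at least $1-T^{-10}$, at most $\Lambda^{25}M/Q$ rows are abandoned or contain an unflagged entry whose prediction $c_e$ satisfies $|c_e-Y_e|>\Lambda^2\delta$.*

We use the parameters
$$
p=\frac QD,\qquad b=\Big\lfloor\frac{nD}{\Lambda^{11}M}\Big\rfloor,\qquad f=\Big\lceil\frac{\Lambda^{13}M}{D}\Big\rceil,\qquad g=\Lambda^3f,\qquad \Phi=\frac{nD}{\Lambda^{10}},\qquad \eta=\frac g\Phi .
$$
By (1),
$$
b\ge1,\qquad fb\ge n\Lambda^2/2,\qquad g\le2\Lambda^{16}M/D,\qquad \eta\le1/2. \tag{2}
$$
Some passes query each entry independently with probability at most $p$. We impose no limit on their number of queries until Appendix A.

### 5.1. Prediction under general sampling

In the first pass, each entry of $E$ is queried with probability $p$. The server runs the halving algorithm [7] on $\mathcal F$, taking entries one at a time. It predicts $c_e\in[-2,2]$, a median of the values at $e$ of the surviving matrices. If $e$ was queried, it then discards the matrices that differ from $Y_e$ by more than $\delta$ at $e$.

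Call $e$ *wrong* if $|c_e-Y_e|>\delta$. The server also cuts the entries of each column into consecutive *segments*. It closes a segment after a queried wrong entry, or when the segment has $\lceil3nD/M\rceil$ entries. Each row stores its predictions and segment labels.

**Lemma 7.** *There are at most $M$ segments, each with at most $4nD/M$ entries. With probability at least $1-Me^{1-\Lambda}$, every segment has at most $\Lambda/p$ wrong entries.*

*Proof.* The matrix $F$ is never discarded. Each queried wrong entry removes at least half of the survivors. The number of such entries is therefore at most
$$
\log_2|\mathcal F|\le7r(2S+K)\log_2T\le M/3 .
$$
At most $M/3$ segments are closed because of their length, and at most $K\le M/3$ remain unclosed.

Whether an entry is wrong is determined before its coin is examined. A segment has more than $x$ wrong entries only if its first $\lfloor x\rfloor$ wrong entries are all unqueried. This has probability at most $e^{1-px}$. Take $x=\Lambda/p$ and a union bound. ∎

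The same argument bounds the expected fraction of wrong entries by $Cr(S+K)\log T/(p|E|)$, for any $E$. This is the counterpart of [11, Theorem 7] in our setting.

An entry is *live* if it has not been flagged and its row has not been abandoned. Define
$$
\theta_0=\delta,\qquad \theta_{a+1}=\Lambda^{1/k}(\theta_a+\delta)+\delta,\qquad H_a=\{e\text{ live}:|c_e-Y_e|>\theta_a\}.
$$
By induction, $\theta_a\le(2a+1)\Lambda^{a/k}\delta$. Hence $\theta_k\le\Lambda^2\delta$, and it suffices to make $H_k$ small.

### 5.2. Filters

We build a small family of rules, each marking few entries, one of which marks many large errors. The principle comes from the container method of Kleitman and Winston [10]. We use the determinant argument familiar from linear bandits [1], and a division into bins as in Russo and Van Roy [15].

Put $\lambda=T^{-10k}$.

**Lemma 8.** *Start with the $d\times d$ matrix $G=\lambda I$. Repeatedly add to $G$ a positive semidefinite matrix $R$ with operator norm at most $1/\lambda$ and $R\not\preceq G$. At most $\Lambda-1$ additions are possible.*

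*Proof.* Each addition at least doubles $\det G$. After $t\le T$ additions, $2^t\le(1+t/\lambda^2)^d$. Thus $t\le22dk\log_2T<\Lambda$. Since $\Lambda\le T$, the value $t=\Lambda$ is impossible. ∎

A *filter* is a list $(\sigma_1,w_1),\dots,(\sigma_t,w_t)$ with $0\le t<f$. Each $\sigma_i\in[M]$ is a segment label, called an *anchor*, and each $w_i\in\mathcal G^r$. There are at most $(1+M|\mathcal G|^r)^f\le e^g$ filters.

A filter keeps $b$ matrices, called *bins*, for every segment. All start at $\lambda I$. When row $s$ reports its live entries, the filter acts in two steps.

1. It sets $\Gamma_s=\lambda I$ and goes through $i=1,\dots,t$. If the row has a live entry $e$ in $\sigma_i$, it forms $x=\psi(w_i,c_e/2)$. If $x^\top\Gamma_s^{-1}x>1$, it adds $xx^\top$ to $\Gamma_s$.
2. For every live entry $e$ of the row, let $W_e$ be the diagonal matrix such that $W_e\psi(w,1)=\psi(w,c_e/2)$ for all $w$. Put $R_e=W_e\Gamma_s^{-1}W_e$. If $R_e\not\preceq G$ for some bin $G$ of the segment of $e$, the filter *marks* $e$ and adds $R_e$ to the first such bin.

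A filter makes no queries. Lemma 8 applies to each $\Gamma_s$ and to each bin. In particular, every filter marks at most $Mb\Lambda\le\Phi$ entries.

**Lemma 9.** *Fix the live entries and the reporting order. Let $0\le a<k$ and $H=H_{a+1}$, and suppose $|H_a|\le\Lambda|H|$. Consider $J\ge1$ segments, each containing between $\kappa$ and $2\kappa$ entries of $H$, where $\kappa\ge1$. Let $H^*$ be the set of these entries, and suppose $|H^*|\ge|H|/\Lambda$.*

*Call a row heavy if it contains at least $J/g$ entries of $H^*$. If at least half of $H^*$ lies in rows that are not heavy, then some filter marks at least $|H^*|/4$ entries of $H$.*

The proof is in Appendix C. Heavy rows will be found by querying again the segments where errors have already appeared.

### 5.3. Sweeps

After the first pass, the round performs $\Lambda^5$ *sweeps* of two passes each. Within a sweep, "live" refers to its beginning. Common coins choose independently and uniformly
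$$
a\in\{0,\dots,k-1\},\qquad p'\in\{p,p/2,\dots,p/2^{\Lambda-1}\}.
$$

In the first pass of a sweep, each live entry is queried with probability $p'$. The server runs all filters, with initial weights $1$, and treats the live entries one at a time.

- It computes the fraction $\pi_e$ of the current weight held by filters that mark $e$. It flags $e$ if $\pi_e\ge\Lambda^{-2}$.
- It *records* $e$ if $e$ was queried, $e\in H_{a+1}$, and fewer than $\Lambda^2g$ entries have been recorded so far.
- It multiplies the weight of each filter marking $e$ by $1-\eta$, and also by $2$ if $e$ is recorded.

The server then gives the row the list of its live entries that share a segment with an entry recorded so far. This includes entries recorded during the row's own report.

In the second pass, a row whose list has more than $Q$ entries is abandoned. Any other row queries its list, and is abandoned if it finds a wrong entry.

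We bound the number of flags first. Let $\mathcal R$ be the set of recorded entries. Processing $e$ multiplies the total weight by at most $\exp(-\eta\pi_e+\pi_e\mathbf 1_{e\in\mathcal R})$. A filter that marks a set $Z$ ends with weight at least
$$
(1-\eta)^\Phi2^{|Z\cap\mathcal R|}\ge e^{-2g}2^{|Z\cap\mathcal R|}.
$$
The initial total weight is at most $e^g$, so
$$
\eta\sum_e\pi_e+(\ln2)\,|Z\cap\mathcal R|\le3g+\sum_{e\in\mathcal R}\pi_e. \tag{3}
$$
Since $|\mathcal R|\le\Lambda^2g$, we get $\sum_e\pi_e\le2\Lambda^2\Phi$. A sweep therefore flags at most $2\Lambda^4\Phi$ entries.

**Lemma 10.** *Condition on all earlier passes and on $(a,p')$. Suppose that $H=H_{a+1}$ satisfies*
$$
|H_a|\le\Lambda|H|,\qquad 64\Lambda g\le p'|H|<128\Lambda g .
$$
*Then the expected number of entries of $H$ that cease to be live in the sweep is at least $|H|/(20\Lambda)$.*

The proof is in Appendix D.

### 5.4. Proof of Proposition 6

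The total number of flags is at most $2\Lambda^9\Phi\le nD/4$.

Next we count abandoned rows, on the event of Lemma 7. The recorded entries of a sweep lie in at most $\Lambda^2g$ segments. By (2), the sweep abandons at most
$$
\Lambda^2g\Big(\frac\Lambda p+\frac{4nD}{MQ}\Big)\le\frac{2\Lambda^{18}(\Lambda M+4n)}Q\le\frac{4\Lambda^{19}M}Q
$$
rows. The first term counts rows that find a wrong entry, and the second counts rows with long lists.

It remains to bound $|H_k|$ at the end. Put $B_0=64\Lambda g/p\le128\Lambda^{17}M/Q$ and
$$
\Psi=\sum_{a=1}^k\ln(1+|H_a|)\le\Lambda/2 .
$$
The sets $H_a$ only shrink as the sweeps proceed.

Suppose that $|H_k|\ge B_0$ before a sweep. Since $|H_0|\le2SK\le\Lambda^k$, some $a$ satisfies $|H_a|\le\Lambda|H_{a+1}|$. For this $a$, one of the available rates $p'$ meets the second condition of Lemma 10. That pair is drawn with probability $1/(k\Lambda)$.

Removing $x$ elements from a set of size $B\ge1$ decreases $\ln(1+B)$ by at least $x/(2B)$. The expected decrease of $\Psi$ is therefore at least $1/(40k\Lambda^2)\ge\Lambda^{-3}$.

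It follows that, from any starting state, $\Lambda^4$ sweeps bring $|H_k|$ below $B_0$ with probability at least $1/2$. After $\Lambda^5$ sweeps, this fails with probability at most $2^{-\Lambda}$.

Finally, $4\Lambda^{24}M/Q+B_0\le\Lambda^{25}M/Q$ and $Me^{1-\Lambda}+2^{-\Lambda}\le T^{-10}$. ∎

## Appendix A: Proof of Theorem 3

Each row keeps a set $C_s$ of unsettled arms, initially $N_s$. Let $D$ run through the powers of two from $2^{\lceil\log_2K\rceil}$ downwards, as long as $D>Q$. At the start of step $D$, every row not yet abandoned has $|C_s|\le D$. Call such a row *large* if $|C_s|>D/2$.

Let $n$ run through $2S,S,S/2,\dots$, as long as $nD\ge\Lambda^{11}M$. For each $n$, perform a round on the unsettled entries of the large rows. Set $\hat Y_e=c_e$ for the unflagged entries, and replace $C_s$ by the flagged arms of row $s$.

If at most $n$ rows are large before a round, at most $n/2$ are large after it, because at most $nD/4$ entries are flagged. Thus the input conditions of Proposition 6 hold for every round.

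When $nD<\Lambda^{11}M$, abandon the remaining large rows. There are at most $\Lambda^{11}M/Q$ of them. This completes step $D$.

After the last step, every surviving row has $|C_s|\le Q$. It queries all of $C_s$ and sets $\hat Y=Y$ there. Abandoned rows output zero.

Each of the two loops has at most $\Lambda/1000$ steps. The reporting orders are fixed, and each round uses fresh coins. We may therefore apply Proposition 6 conditionally on all earlier rounds. Except with probability $\Lambda^2T^{-10}$, the number of exceptional rows is at most
$$
\frac{\Lambda^{27}M}Q=\frac{\Lambda^{28}(S+K)}Q .
$$

We now allow only $6Q$ queries per row in each pass, which gives at most $\Lambda^7Q$ in total. By Chernoff's bound, this limit alters the execution with probability at most $2S\Lambda^72^{-6Q}$. The two failure probabilities sum to at most $T^{-2}$. ∎

## Appendix B: Proof of Theorem 4

If $\Lambda>T$, the bound is trivial. Assume $\Lambda\le T$, so that every $\delta_\ell\ge T^{-4}$ and $Q_\ell\ge\Lambda^{16}$.

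For the analysis, append fictitious arrivals after round $T$ so that there are exactly $2S$ sessions and all finish every phase. We charge regret only for real arrivals, of which each session has at most $\tau$. The order of reports in each pass is determined by the context sequence, so it is fixed in advance.

Let $A'$ be the matrix of mean rewards of the sessions. Choose a basis of maximal volume among its columns. By Cramer's rule, every column is a combination of these with coefficients in $[-1,1]$. Hence $A'=UV^\top$ with $r$-column factors whose entries lie in $[-1,1]$. Rounding the factors to $\mathcal G$ gives $F\in\mathcal F$ with
$$
\|F-A'\|_\infty\le2rT^{-6}\le\delta_\ell/2 .
$$

For each phase, session and arm, generate in advance the rewards that a query would use. Let $Y^{(\ell)}$ be the matrix of their averages. Each entry differs from its mean by more than $\delta_\ell/2$ with probability at most $2e^{-\Lambda/8}$.

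Apply Theorem 3 conditionally on $Y^{(\ell)}$ and on the earlier phases. With probability at least $1-T^{-1}$, the following holds in every phase: all but $\Lambda^{28}(S+K)/Q_\ell$ sessions estimate every arm of $N_s$ within $\Lambda^2\delta_\ell+\delta_\ell/2\le\Delta_\ell$. We say that the other sessions *fail* in phase $\ell$. The complementary event contributes at most $1$ to the regret.

Suppose a session has not failed before phase $\ell$. At the start of that phase, $N_s$ contains an optimal arm, and all its arms have gap at most $8\Delta_\ell$. The gap bound persists even after a failure, because $N_s$ only shrinks.

Put $\Theta=\sqrt{S(S+K)\tau}\le\sqrt{2(S+K)T}$. We bound three contributions.

- Phase $\ell$ takes at most $\Lambda^{14}Q_\ell/\Delta_\ell^2$ arrivals per session. For sessions that have not failed earlier, its total cost is at most
$$
2S\cdot\frac{\Lambda^{14}Q_\ell}{\Delta_\ell^2}\cdot8\Delta_\ell\le32\Lambda^{30}\Theta .
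$$
- Sessions that first fail in phase $\ell$ subsequently cost at most
$$
\frac{\Lambda^{28}(S+K)}{Q_\ell}\cdot8\Delta_\ell\tau\le8\Lambda^{12}\Theta .
$$
- Sessions that never fail have gaps at most $8/\sqrt\tau$ after the last phase. From then on they cost at most $16\Theta$.

There are at most $\Lambda/1000$ phases, which proves the regret bound.

For the first bound on $\Lambda$, take $k=\lceil\log_2(2SK)\rceil$ and use $d\le(k+1)^{r+1}$. For the second, take $k=\lceil\sqrt{\ln(2SK)/\ln(r+2)}\rceil$ and use $k\le d\le(r+2)^k$. ∎

## Appendix C: Proof of Lemma 9

Draw $\sigma_1,\dots,\sigma_f$ independently and uniformly from the $J$ segments. Independently, draw $t$ uniformly from $\{0,\dots,f-1\}$. Consider the filter with anchors $\sigma_1,\dots,\sigma_t$, in which $w_i$ is the true vector $v_j$ of the column containing $\sigma_i$.

For a live entry $e=(s,j)$, put $x_e=\psi(v_j,c_e/2)$. Call $e$ *exceptional* if $x_e^\top\Gamma_s^{-1}x_e>1$. Call a segment *bad* if it has at least $b$ exceptional entries. Call a row *corrupted* if it has an entry of $H_a$ in an anchor segment.

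*Step 1: few entries lie in bad segments.* The exceptional entries of $\sigma_{t+1}$ are exactly those that would cause an addition to some $\Gamma_s$ if $\sigma_{t+1}$ were appended to the list. By Lemma 8, the full list $\sigma_1,\dots,\sigma_f$ causes at most $n\Lambda$ additions. The expected number of exceptional entries of $\sigma_{t+1}$ is thus at most $n\Lambda/f$.

Given the filter, $\sigma_{t+1}$ is uniform among the $J$ segments. By Markov's inequality and (2), the expected fraction of bad segments is at most $n\Lambda/(fb)\le2/\Lambda$. Since $|H^*|\ge J\kappa$, bad segments contain at most $4|H^*|/\Lambda$ entries of $H^*$ in expectation.

*Step 2: few entries lie in corrupted rows that are not heavy.* A row with $y$ entries of $H_a$ is corrupted with probability at most $fy/J$. A row that is not heavy has fewer than $J/g$ entries of $H^*$. The expected number of entries of $H^*$ in such corrupted rows is therefore at most
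$$
\frac fg|H_a|\le\Lambda^{-3}\cdot\Lambda^2|H^*|=|H^*|/\Lambda .
$$

*Step 3: the remaining entries are marked.* Let $e=(s,j)$ be an unmarked live entry whose row is not corrupted and whose segment is not bad. We show that $e\notin H$.

Put $z=\psi(v_j,1)$. For every live entry $e'=(s',j)$ of this segment,
$$
z^\top R_{e'}z=x_{e'}^\top\Gamma_{s'}^{-1}x_{e'}.
$$
Each entry is added to at most one bin, so some bin $G$ never receives an exceptional entry. By Lemma 8, this bin satisfies $z^\top Gz\le\lambda d+\Lambda-1\le\Lambda$ at all times. Since $e$ is unmarked, $R_e\preceq G$ when $e$ is processed. Hence
$$
x_e^\top\Gamma_s^{-1}x_e\le\Lambda. \tag{4}
$$

Let $\alpha$ be the coefficient vector defined by
$$
\langle\alpha,\psi(w,y)\rangle=(\langle u_s,w\rangle-2y)^k .
$$
Then $\|\alpha\|_2\le(r+2)^k$, so $\lambda\|\alpha\|_2^2\le\delta^{2k}$. Since the row is not corrupted, each entry $e'$ that contributed to $\Gamma_s$ satisfies
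$$
|\langle\alpha,x_{e'}\rangle|=|F_{e'}-c_{e'}|^k\le(\theta_a+\delta)^k .
$$
There are at most $\Lambda-1$ such entries, and therefore $\alpha^\top\Gamma_s\alpha\le\Lambda(\theta_a+\delta)^{2k}$. The Cauchy–Schwarz inequality and (4) give
$$
|F_e-c_e|^{2k}=\langle\alpha,x_e\rangle^2\le\Lambda^2(\theta_a+\delta)^{2k}.
$$
Thus $|Y_e-c_e|\le\Lambda^{1/k}(\theta_a+\delta)+\delta=\theta_{a+1}$, and $e\notin H$.

Combining the three steps, the random filter marks at least $(1/2-5/\Lambda)|H^*|\ge|H^*|/4$ entries of $H$ in expectation. Some filter does at least as well. ∎

## Appendix D: Proof of Lemma 10

Group the segments that meet $H$ into dyadic classes according to their number of entries of $H$. There are at most $\Lambda$ classes. One of them gives $J$, $\kappa$ and $H^*$ as in Lemma 9, with $B^*=|H^*|\ge|H|/\Lambda$. We have
$$
J\kappa\le B^*\le2J\kappa,\qquad p'B^*\ge64g .
$$

The number of queried entries of $H$ is binomial with mean below $128\Lambda g$. It exceeds $\Lambda^2g$ with probability at most $2^{-\Lambda}$. We analyse the sweep with the limit on records removed, and subtract $2^{-\Lambda}|H|$ at the end. Inequality (3) holds for this modified sweep as well.

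*Case 1: at least half of $H^*$ lies in rows that are not heavy.* Take the filter given by Lemma 9. Its marks do not depend on the sampling coins of the sweep. Moreover, $\pi_e$ depends only on the coins of earlier entries. Taking expectations in (3) gives
$$
\frac{\ln2}4\,p'B^*\le3g+p'\,\mathbb E\sum_{e\in H}\pi_e .
$$
It follows that $\mathbb E\sum_{e\in H}\pi_e\ge B^*/8$. Unflagged entries contribute at most $|H|/\Lambda^2\le B^*/\Lambda$ to the sum. Hence at least $B^*/10$ entries of $H$ are flagged in expectation.

*Case 2: more than half of $H^*$ lies in heavy rows.* In each segment, number the entries of $H^*$ in reporting order. Call an entry *early* if its number is at most $\kappa/8$. There are at most $B^*/8$ early entries.

The rows in which more than half of the entries of $H^*$ are early contain at most $B^*/4$ entries of $H^*$. The other heavy rows therefore contain at least $B^*/4$.

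Fix one of these other heavy rows. It has at least $J/(2g)$ entries of $H^*$ that are not early, and they lie in distinct segments. By the end of the row's report, these segments have presented at least
$$
\frac J{2g}\cdot\frac\kappa8\ge\frac{B^*}{32g}\ge\frac2{p'}
$$
entries of $H$. With probability at least $1-e^{-2}$, one of them has been recorded. The row's list then contains a wrong entry, so the row is abandoned. Hence at least $B^*/5$ entries of $H$ cease to be live in expectation.

In both cases, the original sweep removes at least $|H|/(10\Lambda)-2^{-\Lambda}|H|\ge|H|/(20\Lambda)$ entries of $H$ in expectation. ∎

## Appendix E: Proof of Theorem 5

If $X<1$, the bound is trivial. Otherwise $X\le2^h\le2X$ and $h\le C\log T$.

Generate the rewards of each pair in advance. A union bound over pairs and pull counts shows that, with probability at least $1-2T^{-2}$, we have $\underline A_{ij}\le A_{ij}\le\overline A_{ij}$ at all times. We stop the analysis at the first violation. The neglected rounds contribute at most $2/T$.

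Put $\gamma_i=A_i^*-m_i\in[0,1]$, which is nonincreasing in time. The regret of a round with context $i$ and arm $j$ is
$$
\gamma_i+(m_i-A_{ij}). \tag{5}
$$

*Step 1: every completed trial is closed.* A trial that has closed cannot reopen, since $\overline A_{ij}$ decreases and $m_i$ increases. After $N$ pulls of a pair, its interval has length at most $\sqrt{\beta/(N+1)}$. The challenger of an open trial of scale $\ell$ has an interval of length at least $2^{-\ell}$. Such a trial therefore receives at most $4^\ell\beta$ pulls.

Suppose that a trial of scale $\ell$ is still open after its last arrival. Then all its $P_\ell$ arrivals went to trials of scale at most $\ell$. The periods are nested, so those trials can absorb at most
$$
\sum_{\ell'\le\ell}2^{\ell-\ell'}4^{\ell'}\beta<2^{2\ell+1}\beta\le P_\ell
$$
pulls. This is a contradiction.

*Step 2: the second term of (5).* It is nonpositive when the leader is played. When a challenger is played, it is at most the length of that arm's interval. One trial of scale $\ell$ thus contributes at most
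$$
\sum_{N=1}^{4^\ell\beta}\sqrt{\beta/N}\le2^{\ell+1}\beta .
$$
At most $S+T/P_\ell$ trials of scale $\ell$ begin. The total contribution is at most $2^{h+2}\beta S+hT2^{-h}$.

*Step 3: the first term of (5).* Call a trial of scale $\ell$ *needed* if $\gamma_i\ge2^{1-\ell}$ at its start. Fix $\ell$ and an arm $j$, and consider the contexts with $j^*(i)=j$.

Suppose that a needed trial of such a context draws $j$. The arm $j$ occupies the challenger register for as long as the trial lasts. If the trial ends, Step 1 gives $\gamma_i<2^{-\ell}$. Then $m_i$ has increased by more than $2^{-\ell}$, so $j$ enters the winner register. Afterwards $m_i$ can never again increase by $2^{-\ell}$.

Consequently $j$ stays in one of the two registers forever, whether or not the adversary lets the trial finish. In addition, this context never starts another needed trial of scale $\ell$.

After $w$ such draws, the pool therefore contains at least $w+1$ copies of $j$. Whatever the adversary has done, the next needed trial among these contexts draws $j$ with conditional probability at least $(w+1)/(K+2S)$. There can be at most $S$ such draws. The expected number of needed trials among these contexts is thus at most
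$$
(K+2S)\sum_{w=0}^{S-1}\frac1{w+1}\le(K+2S)(1+\ln S).
$$

Every arrival with $\gamma_i\ge2^{1-\ell}$ belongs to a needed trial of scale $\ell$. Also,
$$
\gamma_i\le2^{1-h}+\sum_{\ell=1}^h2^{1-\ell}\,\mathbf 1\{\gamma_i\ge2^{1-\ell}\}.
$$
Summing over the scales and over the at most $r$ values of $j^*$, the first term of (5) contributes at most
$$
2^{1-h}T+h\,2^{h+2}\beta\,r(K+2S)(1+\ln S)
$$
in expectation.

Altogether,
$$
\mathrm{Reg}_T\le Ch\Big(T2^{-h}+2^hr(S+K)\log^2T\Big),
$$
and the choice of $h$ gives the result. ∎
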